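\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\cO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\fm{\mathfrak{m}}
\newcommand\V{V_\bullet}
\newcommand\txi{\widetilde{\xi}}
\newcommand\bp{\mathbf{B}_+}
\newcommand\pd[1]{\partial^{[#1]}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}
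\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Seshadri constants and Okounkov bodies at arbitrary points]{Seshadri constants and Okounkov bodies of graded linear series at arbitrary points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C20}
\keywords{Seshadri constant, Okounkov body, graded linear series, restricted volume}

\begin{abstract}
Park and Shin showed in characteristic zero that the Seshadri constant of a birational graded linear series is the size of the largest inverted simplex in its infinitesimal Okounkov body, provided that the series is complete or the point is very general. We compute both invariants for every birational series, at every point and in every characteristic. Each is given by Demailly's infimum over curves, for two different notions of degree. We also prove that the two invariants agree at every point for series cut out by valuations of bounded log discrepancy. For general series they can differ on a Zariski dense set.
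\end{abstract}

\maketitle

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed, and its characteristic is arbitrary. Let $X$ be a smooth projective variety of dimension $n$, let $x\in X$ be a closed point, and let $\V$ be a graded linear series of a line bundle $L$. By \cite{KK, LM}, an admissible flag centered at $x$ gives an \emph{Okounkov body} of $\V$ in $\R^n$. A linear flag in the exceptional divisor of the blow-up of $x$ gives an \emph{infinitesimal Okounkov body}.

Local positivity is reflected in these bodies through the simplices
$$
\blacktriangle_t=\operatorname{conv}(\mathbf 0,t\mathbf e_1,\ldots,t\mathbf e_n),\qquad
\widetilde\blacktriangle_t=\operatorname{conv}\big(\mathbf 0,t\mathbf e_1,t(\mathbf e_1+\mathbf e_2),\ldots,t(\mathbf e_1+\mathbf e_n)\big).
$$
Let $\xi(\V;x)$ be the supremum of those $t$ for which $\blacktriangle_t$ lies in an Okounkov body centered at $x$. Define $\txi(\V;x)$ in the same way with $\widetilde\blacktriangle_t$ and infinitesimal bodies. Empty suprema are zero. The \emph{Seshadri constant} is $\eps(\V;x)=\limsup s(V_m;x)/m$, where $s(V_m;x)\geq-1$ is the largest order of jets that $V_m$ separates at $x$.

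Extending \cite{CHPW} and \cite{KL}, Park and Shin \cite[Theorem 1.2]{PS} proved that
\begin{equation}\label{eq:PS}
\eps(\V;x)=\txi(\V;x)\geq\xi(\V;x)
\end{equation}
for the complete series of a divisor $D$ if $D$ is nef and big, if $x\notin\bp(D)$, or if $\operatorname{char}\Bbbk=0$. In characteristic zero they also proved it for birational series at very general points. For complete series there are multipoint and higher versions \cite{T, FL}. For incomplete series at special points, \eqref{eq:PS} can fail \cite[Remark 3.11]{PS}, and these results do not say what $\txi(\V;x)$ measures there. We answer this question.

Two degrees of $\V$ on a curve are involved. For a reduced closed subscheme $Z\subseteq X$ of dimension $d$, put
$$
\vol_Z(\V)=\limsup_{m\to\infty}\frac{\dim (V_m|_Z)}{m^d/d!}.
$$
Next, let $C\subseteq X$ be an integral curve. A point $p$ of its normalization gives an arc $\gamma_p\colon\operatorname{Spec}\Bbbk[[\zeta]]\to X$. For a section $s$ and an integer $N\geq1$, let $v_{p,N}(s)$ be the least order of vanishing of $s$ along an arc congruent to $\gamma_p$ modulo $\zeta^N$. For any such order function $v$, write $v(\V)=\inf\{v(s)/m\mid m\geq1,\ s\in V_m\}$. We set
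$$
(\V\cdot C)=L\cdot C-\sum_p\lim_{N\to\infty}v_{p,N}(\V).
$$
Our main result puts no restriction on the point.

\begin{theorem}\label{main1}
Let $\V$ be a graded linear series on $X$, and let $x\in X$.
\begin{enumerate}
\item If no $V_m$ separates $1$-jets at $x$, then $\eps(\V;x)=0$. Otherwise
$$
\eps(\V;x)=\inf_C\frac{\vol_C(\V)}{\mult_xC}=\min_Z\left(\frac{\vol_Z(\V)}{\mult_xZ}\right)^{1/\dim Z}.
$$
Here $Z$ runs over the reduced closed subschemes of positive dimension all of whose components contain $x$, and $C$ runs over those of dimension one.
\item Assume that $\V$ is birational. If $\ord_x(\V)>0$, then $\txi(\V;x)=0$. Otherwise
$$
\txi(\V;x)=\inf_C\frac{(\V\cdot C)}{\mult_xC},
$$
where $C$ runs over the integral curves through $x$.
\end{enumerate}
\end{theorem}

For the complete series of an ample line bundle, the curve formula in (1) is Demailly's theorem \cite[Theorem 6.4]{D1}. For complete big series over $\mathbb C$, the formula with an infimum over subvarieties is in \cite[Section 6]{ELMNP}. The number $(\V\cdot C)$ is modeled on the intersection numbers of Tsuji and Takayama (see \cite[Section 2]{ELMNP}) and on the trace operator of Darvas--Xia \cite{DX}.

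In Section \ref{sec:prelim} we define an augmented base locus $\bp(\V)$. Outside it, integral curves suffice in (1), and $\vol_C(\V)$ is obtained from the definition of $(\V\cdot C)$ by exchanging the limit over $N$ with the infimum over sections (Corollary \ref{cor:curves}). At such points this exchange is the only source of failure of \eqref{eq:PS}.

Part (2) rests on a form of \eqref{eq:PS} that always holds. For a fixed sufficiently ample $H$ and $q\geq1$, we enlarge $\V$ to a series $\V^{[q]}$ of $qL+H$ by allowing $m$ derivatives in degree $qm$; see Subsection \ref{sub:diff}.

\begin{theorem}\label{main2}
If $\V$ is birational, then for every $x\in X$ the numbers $\frac1q\eps(\V^{[q]};x)$ decrease to $\txi(\V;x)$ as $q\to\infty$.
\end{theorem}

The construction imitates Demailly's attenuation of singularities \cite{D2}, whose algebraic form by differential operators is due to Ein--Lazarsfeld--Nakamaye \cite{ELN}. It also allows us to extend \eqref{eq:PS} itself.

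\begin{theorem}\label{main3}
Let $\V$ be birational. Then \eqref{eq:PS} holds in each of the following cases.
\begin{enumerate}
\item The point $x$ is arbitrary, and
$$
V_m=\{s\in H^0(X,mL)\mid v(s)\geq m\text{ for all }v\in\Sigma\}
$$
for a possibly infinite set $\Sigma$ of quasi-monomial valuations with bounded log discrepancies. In this case $\txi(\V;x)>0$ if and only if $x\notin\bp(\V)$.
\item $\V$ is the restriction of a series $\V'$ as in $(1)$ on a smooth projective variety containing $X$, and $x\notin\bp(\V')$.
\item $\V$ is finitely generated, and $x\notin\bp(\V)$.
\item The point $x$ is very general.
\end{enumerate}
\end{theorem}

Case (1) includes the complete series of a big $\R$-divisor $D$. Indeed, we may move $D$ off $x$ in its numerical class, take $L=\lceil D\rceil$, and let $\Sigma$ record the components of $\lceil D\rceil-D$. So Theorem \ref{main3} contains the four cases of \cite[Theorem 1.2]{PS} for big series, in every characteristic. For complete series in characteristic zero, the last assertion of (1) is proved in \cite{KL, PS} using the continuity theorem of \cite{ELMNP}. We use instead an algebraic gluing argument, in the spirit of the gluing of currents in \cite{CT}. Case (4) is included for completeness: it also follows from Ito's degeneration theorem \cite{I1}, now known in all characteristics \cite[Theorem 3.2]{I2}.

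One would like \eqref{eq:PS} to hold on a dense open set for every birational series. This is false, and over a countable field it can fail at every point (Example \ref{ex:dense}). The bound on log discrepancies in (1) and the condition on $x$ in (3) cannot be omitted either. We do not treat singular $X$.

Section \ref{sec:prelim} fixes notation and constructs $\V^{[q]}$. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{sec:curves}. Section \ref{sec:equal} contains the proof of Theorem \ref{main3} and the examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
The series $\V$ is \emph{birational} if $V_m$ defines a birational map onto its image for all $m\gg0$. We define a closed set $\bp(\V)$ by declaring that $x\notin\bp(\V)$ if
\begin{equation}\label{eq:bp}
e\cdot H^0(X,A)\subseteq V_l\quad\text{and}\quad e(x)\neq0
\end{equation}
for some $l\geq1$, some very ample $A$ and some $e\in H^0(X,lL-A)$. For a complete series this is the usual augmented base locus. If $\V$ is birational, then $\bp(\V)\neq X$. Indeed, for a basis $(a_i)$ of $H^0(X,A)$ we can write $a_i/a_0=s_i/s_0$ with all $s_i$ in one $V_l$, and $e=s_0/a_0=s_i/a_i$ is regular.

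A \emph{model} of a projective variety is a normal projective variety mapping birationally onto it. Divisors on different models are compared after pulling back. For a nonzero space $W$ of sections, $M(W)$ denotes its moving part, a nef divisor on a model. For a valuation $v$, we put $v(W)=\min_{s\in W}v(s)$.

A valuation $v$ is \emph{quasi-monomial} if it is monomial, with weights $r_i>0$, in regular parameters at a regular scheme-theoretic point of a model $Y$. Its \emph{log discrepancy} is $A_X(v)=\sum r_i+v(K_{Y/X})$.

We use three facts, valid in any characteristic, about nef $\Q$-Cartier divisors $M,M'$ on a projective variety $Y$ of dimension $d\geq1$.
\begin{enumerate}
\item[(F1)] If $M^d>d\,M^{d-1}\cdot M'$, then $M-M'$ is big \cite[Theorem 2.2.15]{L}.
\item[(F2)] There is a very ample $H_Y$ with $H^1(Y,M+H_Y)=0$ for all nef Cartier divisors $M$ \cite[Theorem 1.4.35 and Remark 1.4.36]{L}.
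\item[(F3)] For $0<\eta<1$ there is $\eta'\in(0,\frac12)$, depending only on $\eta$ and $d$, such that the following holds. If $M'-M$ is pseudoeffective and $M^d\geq(1-\eta')M'^d>0$, then $M-(1-\eta)M'$ is big.
\end{enumerate}
Fact (F3) is clear for $d=1$. For $d\geq2$, put $s_i=(M^i\cdot M'^{d-i})/M'^d$, so that $1-\eta'\leq s_d\leq s_{d-1}\leq1$. Diskant's inequality (\cite[Theorem F]{BFJ}, and \cite[Theorem 1.1]{C} over any field) says that $M-rM'$ is pseudoeffective for $r=s_{d-1}^{1/(d-1)}-(s_{d-1}^{d/(d-1)}-s_d)^{1/d}$. This number tends to $1$ as $\eta'\to0$.

\subsection{Okounkov bodies and Seshadri constants}
Fix an infinitesimal flag over $x$. In suitable local coordinates $z_1,\ldots,z_n$, its valuation sends $f$ to the lexicographically least vector $(|\alpha|,\alpha_1,\ldots,\alpha_{n-1})$ such that $z^\alpha$ occurs in $f$. We write $\nu(f)=\alpha$ for this exponent, and $\Delta(\V)$ for the Okounkov body defined by $\nu$. This unimodular change of coordinates turns $\widetilde\blacktriangle_t$ into $\blacktriangle_t$.

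Let $\V$ be birational. Then $\txi(\V;x)=\sup\{t\mid\blacktriangle_t\subseteq\Delta(\V)\}$ for any choice of the flag, and $\txi(\V;x)\geq\xi(\V;x)$ \cite[Lemmas 3.2 and 3.5]{PS}. The pairs $(m,\nu(s))$ with $0\neq s\in V_m$ generate $\Z^{n+1}$. Hence $\Delta(\V)$ has nonempty interior, and \cite[Theorems 2.13 and 3.5]{LM} and \cite[Theorem 1.6]{KK} give
\begin{gather}
n!\vol_{\R^n}\Delta(\V)=\vol_X(\V)=\sup_m M(V_m)^n/m^n,\label{eq:vol}\\
mK\cap\Z^n\subseteq\nu(V_m\setminus0)\quad\text{for compact }K\subseteq\operatorname{int}\Delta(\V)\text{ and }m\gg0.\label{eq:int}
\end{gather}

A space of sections separates $s$-jets at $x$ exactly when $\nu$ takes on it all values $\alpha$ with $|\alpha|\leq s$. Therefore
\begin{equation}\label{eq:easy}
\eps(\V;x)=\sup_m s(V_m;x)/m\leq\txi(\V;x).
\end{equation}

\subsection{Differential operators}\label{sub:diff}
Let $z_1,\ldots,z_n$ be \'etale coordinates on an affine open set $U\subseteq X$. The Hasse derivatives $\pd{\alpha}$ are defined by the Taylor expansion $f(z+w)=\sum\pd{\alpha}f\cdot w^\alpha$. Those with $|\alpha|\leq k$ form a basis of the differential operators of order at most $k$ on $U$. The following estimate is of the type of Eisenstein's theorem on algebraic power series.

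\begin{lemma}\label{lem:eis}
For a divisorial valuation $v$ there is a constant $c$ such that
$$
v(\pd{\alpha}f)\geq v(f)-c|\alpha|\quad\text{for all }f\in\Bbbk(X)\text{ and all }\alpha.
$$
If $v$ is any quasi-monomial valuation centered on $U$, this holds with $c=2nA_X(v)$.
\end{lemma}

\begin{proof}
Let $v=\ord_E$, with valuation ring $R$ and uniformizer $\varpi$. Choose \'etale coordinates $u$ on a model near the generic point of $E$. Consider the homomorphism
$$
T\colon\Bbbk(X)\to\Bbbk(X)[[w]],\qquad Tf=\sum\partial_u^{[\alpha]}f\cdot(\varpi w)^\alpha.
$$
We have $Tf\in f\cdot(1+(w)R[[w]])$ when $f$ is $\varpi$ or a unit of $R$, and hence for all $f\neq0$.

Take $a\geq0$ with all $\varpi^az_i\in R$. Then $Tz-z=\varpi^{-a}(Jw+Q(w))$, where $J$ is a matrix over $R$ with $j=v(\det J)<\infty$, and $Q$ has entries in $(w)^2R[[w]]$. On putting $w=\varpi^j\omega$, the equation $Tz-z=\varpi^{2j-a}w'$ becomes
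$$
\omega=\varpi^jJ^{-1}\big(w'-\varpi^{-2j}Q(\varpi^j\omega)\big).
$$
Iteration gives a solution $\omega$ with entries in $(w')R[[w']]$. Substituting it into $T$ gives a homomorphism that is the identity modulo $(w')$, sends $z$ to $z+\varpi^{2j-a}w'$, and sends every $f$ into $fR[[w']]$. Since $\Bbbk(X)/\Bbbk(z)$ is separable, this homomorphism is $f\mapsto\sum\pd{\alpha}f\cdot(\varpi^{2j-a}w')^\alpha$. So $c=2j$ works.

If $v$ is centered on $U$, take $a=0$. Then $j=n+A_X(v)-1\leq nA_X(v)$. The quasi-monomial case follows by homogeneity and by continuity in the weights.
\end{proof}

In particular, a differential operator $P$ of order at most $k$ between line bundles on $X$ satisfies
\begin{equation}\label{eq:loss}
v(Ps)\geq v(s)-2nkA_X(v)\quad\text{for all quasi-monomial }v.
\end{equation}
Applying the lemma to the components of $X\setminus U$, we also get an effective divisor $G_U$ supported off $U$ such that $\pd{\alpha}$ extends to a differential operator
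\begin{equation}\label{eq:poles}
\cO_X(D)\longrightarrow\cO_X(D+|\alpha|G_U)
\end{equation}
for every divisor $D$ supported off $U$.

Cover $X$ by finitely many such $U$ on which $L$ is trivial. Fix a very ample $H$ such that every $H-G_U$ is base point free. By \eqref{eq:poles}, for all $m,k\geq0$, \emph{the sheaf of differential operators $mL\to mL+kH$ of order at most $k$ is globally generated}. Let
$$
\bigoplus_{m,k\geq0}V_{m,k}\subseteq\bigoplus_{m,k\geq0}H^0(X,mL+kH)
$$
be the subalgebra generated by all $Ps$, where $s\in V_m$ and $P$ is a global section of this sheaf. Thus $V_{m,0}=V_m$ and $V_{0,k}=H^0(X,kH)$. We define
$$
V^{[q]}_m=V_{qm,m}.
$$
If $\V$ is birational, so is $\V^{[q]}$. Multiplying by sections of $H$ that do not vanish at $x$, we see that $\frac1q\eps(\V^{[q]};x)$ and $\frac1q\Delta(\V^{[q]})$ are nonincreasing in $q$, and that these bodies contain $\Delta(\V)$.

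\section{Local positivity via curves}\label{sec:curves}

In this section we prove Theorems \ref{main1} and \ref{main2}.

\subsection{Basic lemmas}
Write $(\cO,\fm)$ for the local ring at $x$. For the first lemma, assume that $V_1$ separates $1$-jets at $x$, and trivialize $L$ near $x$ so that $1\in V_1\subseteq\cO$.

For an ideal $I\subseteq\cO$, let $s_m(I)$ be the supremum of those $s$ for which $V_m\to\cO/(I+\fm^{s+1})$ is onto. The associated graded ring of $\cO/I$ is generated in degree one, so $s_m(I)$ is superadditive in $m$. Hence $\eps(I)=\lim s_m(I)/m\geq1$ exists. It increases with $I$, and $\eps(0)=\eps(\V;x)$.

Let $h_m(I)$ be the dimension of the image of $V_m$ in $\cO/I$. If $\cO/I$ has dimension $d\geq1$ and multiplicity $e(I)$, then $h_m(I)=O(m^d)$ and
\begin{equation}\label{eq:lower}
\liminf_m\, d!\,h_m(I)/m^d\geq e(I)\,\eps(I)^d.
\end{equation}
Thus $\eps(I)$ is finite exactly when $\dim\cO/I\geq1$.

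Call a radical ideal $I$ with $\eps(I)<\infty$ \emph{extremal} if, for all $l$, every $f\in V_l\setminus I$ is a nonzerodivisor of $\fm$-adic order at most $l\eps(I)$ in $\cO/I$.

\begin{lemma}\label{lem:extremal}
Every ideal $J$ with $\eps(J)<\infty$ is contained in an extremal ideal $I$ with $\eps(I)=\eps(J)$.
\end{lemma}

\begin{proof}
Put $t=\eps(J)$, and let $I\supseteq J$ be maximal with $\eps(I)=t$. Let $f\in V_l\setminus I$, and suppose that $f\in I+\fm^a$. Castelnuovo's residual argument gives
\begin{equation}\label{eq:horace}
s_{m+l}(I)\geq\min\{s_{m+l}(I+(f)),\ s_m(I:f)+a\}.
\end{equation}
Indeed, let $s$ be at most the right side, and let $h\in\cO$. We can write $h\equiv u+fh'$ modulo $I+\fm^{s+1}$ with $u\in V_{m+l}$. If $s<a$, then $h\equiv u$. Otherwise choose $u'\in V_m$ congruent to $h'$ modulo $(I:f)+\fm^{s-a+1}$. Then $h\equiv u+fu'\in V_{m+l}$.

By maximality, $\eps(I+(f))>t$. So \eqref{eq:horace} forces $\eps(I:f)=t$, and hence $(I:f)=I$. Thus $f$ is a nonzerodivisor modulo $I$.

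Suppose that $a>tl$. Choose $t'>t$ and $m_1$ such that $a\geq t'l$ and $s_m(I+(f))\geq t'm$ for $m\geq m_1$. Induction using \eqref{eq:horace} gives $s_{m_1+jl}(I)\geq t'jl$ for all $j$. This contradicts $\eps(I)=t$.

It remains to see that $I$ is radical. Choose regular parameters $z_i\in V_1$, and put $S=\Bbbk[z_1,\ldots,z_n]\subseteq\bigcup V_l$. Elements of $S\setminus I$ are nonzerodivisors modulo $I$. So $\mathfrak p=I\cap S$ is prime, and $\cO/I$ embeds in a quotient of $\cO\otimes_S\kappa(\mathfrak p)$. The latter ring is a finite product of fields, because $S\to\cO$ is essentially \'etale. Hence $\cO/I$ is reduced.
\end{proof}

The second lemma says that taking few derivatives hardly changes the volume. Related continuity statements for nef b-divisors and for currents are in \cite[Appendix A]{BdFF} and \cite[Section 2]{DX}.

\begin{lemma}\label{lem:volume}
If $\V$ is birational, then $\bigcap_q\frac1q\Delta(\V^{[q]})=\Delta(\V)$.
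\end{lemma}

\begin{proof}
Put $M_m=\frac1mM(V_m)$ and $M_{q,m}=\frac1{qm}M(V_{qm,m})$. These classes increase along divisibility in $m$. The numbers $w_q=\sup_mM_{q,m}^n$ decrease to some $w\geq\vol_X(\V)>0$. By \eqref{eq:vol} and convexity, it suffices to prove that $\sup_mM_m^n\geq w$.

Let $\Gamma$ be a product of $n-1$ nef classes on a model $Y$. We first claim that
\begin{equation}\label{eq:weak}
\sup_mM_m\cdot\Gamma\geq\limsup_{q\to\infty}\,\sup_mM_{q,m}\cdot\Gamma.
\end{equation}
Let $E_1,\ldots,E_r$ be the fixed prime divisors on $Y$ of one nonzero $V_{m_0}$ with $m_0\geq1$. By the projection formula, the left side is $L\cdot\Gamma-\sum_i\ord_{E_i}(\V)\,E_i\cdot\Gamma$. By \eqref{eq:loss},
$$
M_{q,m}\cdot\Gamma\leq\Big(L+\frac1qH\Big)\cdot\Gamma-\sum_i\Big(\ord_{E_i}(\V)-\frac{2nA_X(\ord_{E_i})}q\Big)E_i\cdot\Gamma.
$$
This proves the claim.

Fix $0<\eta<1$, and take $\eta'$ as in (F3). Choose $q_0$ with $(1-\eta')w_{q_0}<w$, and a class $S=M_{q_0,m}$ with $S^n\geq(1-\eta)w$. For each $q\geq q_0$, choose a class $S_q=M_{q,m_q}$ with $S_q^n\geq(1-\eta')w_{q_0}$. For sufficiently divisible $m'$, the class $S'=M_{q_0,m'}$ exceeds both $S$ and $S_q$ by effective classes, and $S'^n\leq w_{q_0}$. By (F3), $S_q-(1-\eta)S'$ is big, and hence so is $S_q-(1-\eta)S$. Now \eqref{eq:weak} gives
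$$
\sup_mM_m\cdot\Gamma\geq(1-\eta)\,S\cdot\Gamma
$$
for every $\Gamma$ on every model. Replacing the factors of $S^n$ one at a time, we obtain
$$
\sup_mM_m^n=\sup_{m_1,\ldots,m_n}M_{m_1}\cdots M_{m_n}\geq(1-\eta)^nS^n\geq(1-\eta)^{n+1}w.
$$
Let $\eta\to0$.
\end{proof}

\subsection{The case when $\V$ separates $1$-jets}

\begin{proof}[Proof of Theorem \ref{main1} (1)]
The first assertion is clear. Counting jets on $Z$ gives $\vol_Z(\V)\geq\eps(\V;x)^{\dim Z}\mult_xZ$ for every $Z$. We have to find a subscheme attaining this bound, and curves approaching it.

Suppose first that $V_1$ separates $1$-jets. Let $I$ be extremal, with $t=\eps(I)$, and let $Z$ be the closure of $\operatorname{Spec}\cO/I$, of dimension $d$. Extremality gives $h_m(I)\leq\length\cO/(I+\fm^{\lfloor tm\rfloor+1})$, so
\begin{equation}\label{eq:upper}
\vol_Z(\V)\leq t^d\mult_xZ.
\end{equation}
Lemma \ref{lem:extremal} with $J=0$ therefore shows that the bound is attained.

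Suppose that $d\geq2$. Take $l$ large, put $a=s_l(I)$, and choose $f\in V_l$ of order exactly $a$ in $\cO/I$. Put $I'=I+(f)$. Since $f$ is a nonzerodivisor, $\cO/I'$ has dimension $d-1$, and $e(I')\geq a\,e(I)$ by \cite[Theorem 14.9]{M}. Multiplication by $f$ also gives $h_m(I)\geq h_m(I')+h_{m-l}(I)$. Sum this over $m=l,2l,\ldots,jl$, let $j\to\infty$, and use \eqref{eq:lower} for $I'$ and \eqref{eq:upper} for $I$. We get
$$
t^de(I)\geq\frac1l\,e(I')\eps(I')^{d-1}\geq\frac al\,e(I)\eps(I')^{d-1}.
$$
As $l\to\infty$ we have $a/l\to t$, so $\eps(I')\to t$. Lemma \ref{lem:extremal} with $J=I'$ now gives an extremal ideal of smaller positive dimension whose value of $\eps$ is as close to $t$ as we wish. After finitely many steps we reach a curve, and \eqref{eq:upper} proves the curve formula.

In general, let $V_{m_0}$ separate $1$-jets. Apply the above to $(V_{m_0m})_m$, whose Seshadri constant is $m_0\eps(\V;x)$. Let $I$ be extremal for this series, with value $m_0t$. If $f\in V_m\setminus I$, then $f^{m_0}\notin I$ because $I$ is radical. So $f$ has order at most $tm$ in $\cO/I$, and \eqref{eq:upper} holds for $\V$ as well.
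\end{proof}

Write $\ord_p$ for the order of vanishing along $\gamma_p$, which may be infinite. In \'etale coordinates near $\gamma_p(0)$, the arcs congruent to $\gamma_p$ modulo $\zeta^N$ are $z(\gamma_p)+\zeta^Nw$ with $w\in\Bbbk[[\zeta]]^n$. Taylor expansion gives
\begin{equation}\label{eq:gauss}
v_{p,N}(s)=\min_\alpha\big(\ord_p(\pd{\alpha}s)+N|\alpha|\big).
\end{equation}
So $v_{p,N}$ is a valuation, and $v_{p,N}(s)$ increases to $\ord_p(s)$ as $N\to\infty$.

\begin{corollary}\label{cor:curves}
If $x\notin\bp(\V)$, then integral curves suffice in Theorem \ref{main1} (1). For an integral curve $C$ through $x$ we have $\vol_C(\V)=L\cdot C-\sum_p\ord_p(\V)$.
\end{corollary}

\begin{proof}
In the preceding proof take $m_0=l$, with $l$ as in \eqref{eq:bp}. Every element of $\cO$ is a unit times an element of some $V_{jl}$, so extremal ideals are prime.

When $V_m|_C\neq0$, put $d_m=mL\cdot C-\sum_p\ord_p(V_m)$. Then $\dim V_m|_C\leq d_m+1$. If $l$ divides $m$, then $V_m$ maps $C$ birationally onto a curve of degree $d_m$, so $\vol_C(\V)\geq d_m/m$. Finally, $d_m/m$ increases along divisibility to $L\cdot C-\sum_p\ord_p(\V)$.
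\end{proof}

\subsection{The case when $\V$ is birational}

\begin{proof}[Proof of Theorem \ref{main2}]
By \eqref{eq:easy} and Lemma \ref{lem:volume}, the limit is at most $\txi=\txi(\V;x)$. Fix $q$ and $0<t<\txi$. It suffices to show that $V_{m,m/q}$ separates $\lfloor tm\rfloor$-jets at $x$ for all large multiples $m$ of $q$.

Let $\ell=\operatorname{char}\Bbbk$ if this is positive, and $\ell=2$ otherwise. Choose $\eta>0$ with $n\eta\leq1/q$ and $t+n\eta<\txi$. Let $r$ be the power of $\ell$ with $\eta m/\ell<r\leq\eta m$. Given $\beta\in\Z_{\geq0}^n$ with $|\beta|\leq tm$, put $\gamma_i=r$ if $\beta_i<r$, and $\gamma_i=0$ otherwise.

The coordinates of $(\beta+\gamma)/m$ are at least $\eta/\ell$, and their sum is at most $t+n\eta$. So this point lies in a fixed compact subset of the interior of $\Delta(\V)$. By \eqref{eq:int}, there is $s\in V_m$ with $\nu(s)=\beta+\gamma$. The coefficient $\prod_i\binom{\beta_i+\gamma_i}{\gamma_i}$ is nonzero in $\Bbbk$, by Lucas' theorem when the characteristic is positive. Hence $\nu(\pd{\gamma}s)=\beta$.

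By global generation, there is a global operator $P\colon mL\to mL+|\gamma|H$ of order at most $|\gamma|$ whose coefficients agree at $x$ with those of $\pd{\gamma}$. Then $Ps-\pd{\gamma}s$ has order greater than $|\beta|$ at $x$, so $\nu(Ps)=\beta$. Since $|\gamma|\leq m/q$, multiplying by sections of $H$ gives an element of $V_{m,m/q}$ with value $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} (2)]
If $\ord_x(\V)>0$, then $\mathbf 0\notin\Delta(\V)$ and $\txi(\V;x)=0$. Assume that $\ord_x(\V)=0$. For each $q$ there are $m$ and $s\in V_{qm}$ with $\ord_xs<m$. Differentiating $s$, we find $e\in V_{qm,m-1}$ with $e(x)\neq0$. Thus $x\notin\bp(\V^{[q]})$.

Let $C$ be an integral curve through $x$, and put $g_q(p)=\frac1q\ord_p(\V^{[q]})$. This is nondecreasing in $q$. We claim that
$$
\lim_qg_q(p)=\lim_Nv_{p,N}(\V).
$$
By \eqref{eq:gauss}, a generator $Ps\in V_{m,k}$ satisfies $\ord_p(Ps)\geq m\,v_{p,N}(\V)-Nk$. The same bound then holds on all of $V_{m,k}$. So $g_q(p)\geq v_{p,N}(\V)-N/q$, which gives one inequality.

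Conversely, let $b>\lim_Nv_{p,N}(\V)$, fix $q$, and take $N\geq bq$. By \eqref{eq:gauss}, there are $s\in V_m$ and $\alpha$ with $\ord_p(\pd{\alpha}s)+N|\alpha|<bm$. In particular $q|\alpha|<m$. By global generation, some $s'\in V_{m,|\alpha|}$ has $\ord_p(s')<bm$. Multiply $s'^q$ by a section of $(m-q|\alpha|)H$ that does not vanish at $\gamma_p(0)$. The product lies in $V_{qm,m}$ and shows that $g_q(p)<b$. This proves the claim.

By Corollary \ref{cor:curves} and monotone convergence,
\begin{equation}\label{eq:degree}
\frac1q\vol_C(\V^{[q]})=\Big(L+\frac1qH\Big)\cdot C-\sum_pg_q(p)\quad\text{decreases to}\quad(\V\cdot C).
\end{equation}
Theorem \ref{main2} and Corollary \ref{cor:curves} now give
$$
\txi(\V;x)=\inf_q\inf_C\frac{\vol_C(\V^{[q]})}{q\mult_xC}=\inf_C\frac{(\V\cdot C)}{\mult_xC}.
$$
This completes the proof.
\end{proof}

\section{Equality of the two constants}\label{sec:equal}

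In this section we prove Theorem \ref{main3}. By Section \ref{sec:prelim}, the only part of \eqref{eq:PS} that needs proof is $\eps(\V;x)\geq\txi(\V;x)$.

\subsection{The case when $\V$ is defined by valuations}
Let $\V$ be as in Theorem \ref{main3} (1), and suppose that $\txi(\V;x)>0$. Fix an integer $b\geq1$ with $b\geq2nA_X(v)$ for all $v\in\Sigma$. By \eqref{eq:loss},
\begin{equation}\label{eq:tame}
v(V_{m,k})\geq m-bk\quad\text{for all }v\in\Sigma.
\end{equation}
Since $\ord_x(\V)=0$, there is $s\in V_m$ with $k=\ord_xs<m/b$. Some $Ps\in V_{m,k}$ does not vanish at $x$. Then the section $u=(Ps)^b$ satisfies
\begin{equation}\label{eq:u}
u(x)\neq0\quad\text{and}\quad v(u)\geq b\ \text{ for all }v\in\Sigma.
\end{equation}

\begin{proposition}\label{prop:bp}
Under these assumptions, $x\notin\bp(\V)$.
\end{proposition}

\begin{proof}
Suppose that an irreducible component $Z$ of $\bp(\V)$ contains $x$, and put $d=\dim Z<n$. We will construct a section on $Z$, extend it to a tube around $Z$ by Taylor expansion, and glue it to zero outside the tube. The result will contradict $Z\subseteq\bp(\V)$.

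\medskip
\noindent\emph{Step 1: Setup.}
Choose an effective very ample divisor $G$ not containing $Z$ such that $U=X\setminus\Supp G$ has the following properties. First, $U\cap\bp(\V)=U\cap Z$. Second, $U$ has \'etale coordinates, some of which, $y_1,\ldots,y_{n-d}$, generate the ideal of $U\cap Z$. Third, $u$ has no zeros on $U$, and $L$ and $H$ are represented by divisors $D$ and $H_0$ supported off $U$. Replacing $G$ by a multiple, we may assume that $G-\dv u$ is at least each of $D$, $-D$, $H_0$ and $G_U$.

Let $v$ range over all real valuations of $\Bbbk(X)/\Bbbk$, and put $v(y)=\min_iv(y_i)$. Put $\psi(v)=v(D)-1$ for $v\in\Sigma$, and $\psi(v)=v(D)$ otherwise. For $m\geq0$ and $k\in\Z$, define
$$
W_{m,k}=\{f\in\cO(U)\mid v(f)\geq-m\psi(v)-kv(G)\text{ for all }v\}.
$$
These spaces are multiplicative and increase with $k$. We have $W_{m,0}=V_m$ and $W_{0,k}=H^0(X,kG)$. By \eqref{eq:loss}, \eqref{eq:poles}, \eqref{eq:tame} and \eqref{eq:u},
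\begin{equation}\label{eq:W}
|\psi(v)|\leq v(G),\qquad V_{m,k}\subseteq W_{m,k}\ \ (k\geq0),\qquad\pd{\alpha}W_{m,k}\subseteq W_{m,k+|\alpha|}.
\end{equation}

Since $W_{m,-1}\cdot H^0(X,G)\subseteq V_m$,
\begin{equation}\label{eq:vanish}
\text{every element of every $W_{m,-1}$ vanishes on $U\cap Z$.}
\end{equation}
At a point of $U\setminus Z$, take $e$ and $A$ as in \eqref{eq:bp}. For large $j$, multiplying $e^j$ by a suitable section of $jA-G$ gives an element of some $W_{m,-1}$ that does not vanish there. By noetherianity, there is $l\geq1$ such that the common zero set of $\cE=W_{l,-1}$ in $U$ is $U\cap Z$. By the Nullstellensatz, there is $c_1\geq1$ with $y_i^{c_1}\in\cE\cdot H^0(X,c_1G)$ for all $i$. Hence
\begin{equation}\label{eq:E}
v(\cE)\leq2c_1v(y)\quad\text{whenever }v(y)\geq2v(G).
\end{equation}
Put $c_2=6c_1+3l$.

\medskip
\noindent\emph{Step 2: Functions on $Z$.}
For a semivaluation $w\colon\cO(U\cap Z)\to\R\cup\{\infty\}$ over $\Bbbk$, put $w(G)=-w(H^0(X,G))\geq0$. We claim that there are positive integers $m,k,k'$, with $l\mid m$ and $k\leq k'\leq m/2$, for which the following holds. Put
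$$
\cA_0=W_{m,k},\qquad\cA_1=W_{m,2k},\qquad\cA_2=W_{m,2k'}.
$$
Then there are nonzero $\Theta,\sigma\in\cO(U\cap Z)$, integers $a,r\geq1$ and a rational $\lambda\geq0$ such that $R(w)=w(\Theta)/a+\lambda w(G)$ satisfies, for every $w$,
\begin{align}
R(w)&\geq2w(G),\tag{R1}\\
kR(w)+w(\cA_2)&\geq w(\cA_0),\tag{R2}\\
k'R(w)/2&\geq w(\cA_0)+2m\,w(G),\tag{R3}\\
w(\sigma)/r&\geq w(\cA_0)+c_2kR(w).\tag{R4}
\end{align}

By Theorem \ref{main2} and \eqref{eq:W}, we have $W_{m,\delta m}|_Z\neq0$ for rational $\delta>0$ and sufficiently divisible $m$. If $d=0$, we may therefore take $k=k'=m/2$ and $\Theta=\sigma=1$.

Assume that $d\geq1$. For a finite-dimensional $\cA\subseteq\cO(U)$ with $\cA|_Z\neq0$, let $M_Z(\cA)$ be the nef Cartier divisor on a model of $Z$ whose sheaf is generated by $\cA|_Z$. Put
$$
\omega(\delta)=\sup_mM_Z(W_{m,\delta m})^d/m^d.
$$
This is finite, nondecreasing in $\delta$, and a limit along divisible $m$. If a linear series separates $s$-jets at $x$, then its $i$-th power separates $is$-jets on $Z$, so its moving part on $Z$ has degree at least $s^d$. Theorem \ref{main2} thus gives
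$$
\omega_0:=\inf_{\delta>0}\omega(\delta)\geq\txi(\V;x)^d>0.
$$

Fix a rational $\beta\in(0,1)$ with $2^dd\beta\,(G^d\cdot Z)<\omega_0$. Put $\eta=\beta/(4c_2)$, and take $\eta'$ as in (F3). Choose a rational $\delta>0$ with
$$
\delta\leq\beta/(12c_2)\quad\text{and}\quad(1-\eta')\omega(2\delta)<\omega_0.
$$
Put $k=\delta^2m$ and $k'=\delta m$. For sufficiently divisible $m$, the divisors $N_0=M_Z(\cA_0)$ and $N_2=M_Z(\cA_2)$ on a common model $Z'$ satisfy
$$
N_0\leq N_2\leq2mG,\qquad N_0^d\geq(1-\eta')\omega(2\delta)m^d\geq\max\{(1-\eta')N_2^d,\ \omega_0m^d/2\}.
$$
So $N_0-\beta mG$ is big by (F1), and $N_0-N_2+2\eta mG$ is big by (F3). Choose $j\geq1$ and nonzero rational functions
$$
\tau\in H^0(Z',j(N_0-\beta mG)),\qquad\theta\in H^0(Z',j(N_0-N_2+2\eta mG)).
$$
Both divisors are nonpositive over the smooth variety $U\cap Z$, so $\tau,\theta\in\cO(U\cap Z)$.

Each $w$ is given by a point of $U\cap Z$ over a valued field, which lifts to $Z'$ after extending the field. Local equations at its center on $Z'$ give
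$$
w(\tau)/j\geq w(\cA_0)+\beta m\,w(G).
$$
They also show that $\vartheta(w)=w(\theta)/j+2\eta m\,w(G)$ satisfies $\vartheta(w)\geq0$ and $\vartheta(w)+w(\cA_2)\geq w(\cA_0)$. Choose $f_0\in\cA_0$ with $f_0|_Z\neq0$, and set
$$
R(w)=2w(G)+\frac{\vartheta(w)}k+\frac2{k'}\big(w(f_0)+2m\,w(G)\big).
$$
The three summands are nonnegative, so (R1)--(R3) hold. The function $R$ has the required form, with $\Theta$ a product of powers of $\theta$ and $f_0$, and
$$
k\lambda=(2\delta^2+2\eta+4\delta)m\leq\beta m/c_2.
$$
Hence (R4) holds for $r=ja$ and $\sigma=\tau^a\Theta^{c_2kj}$.

\medskip
\noindent\emph{Step 3: Extension to a tube.}
Call $v$ \emph{near} if $v(y)>0$ and $v(y)\geq2v(G)$. In this step, derivatives are taken only in the variables $y_i$. For a near $v$ and $f\in W_{0,i}$, \eqref{eq:W} gives
\begin{equation}\label{eq:terms}
v(y^\alpha\pd{\alpha}f)\geq|\alpha|v(y)/2-i\,v(G).
\end{equation}
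So for every $f\in\cO(U)$, the series $\rho f=\sum_\alpha(-y)^\alpha\pd{\alpha}f$ converges in the completion of $\Bbbk(X)$ at $v$. By the Leibniz rule, $\rho$ is a ring homomorphism, and it kills each $y_i$. Thus $\bar v=v\circ\rho$ is a semivaluation on $\cO(U\cap Z)$. From \eqref{eq:terms} we get $\bar v(W_{0,i})\geq-i\,v(G)$ and $\bar v(G)=v(G)$. The binomial theorem gives the inversion formula $f=\sum_\gamma y^\gamma\rho(\pd{\gamma}f)$.

We claim that
\begin{equation}\label{eq:key}
\bar v(\cA_0)\geq v(\cA_1)\quad\text{if $v$ is near and }v(y)\geq R(\bar v).
\end{equation}
Take $f\in\cA_0$ with $\bar v(f)=\bar v(\cA_0)$. This value is finite by (R3). The truncation $f^*=\sum_{|\alpha|\leq k}(-y)^\alpha\pd{\alpha}f$ satisfies $v(f^*)\geq v(\cA_1)$. By the inversion formula,
$$
\rho f-f^*=\sum_{|\gamma|>k}n_\gamma\,y^\gamma\rho(\pd{\gamma}f)\quad\text{with }n_\gamma\in\Z.
$$
A term with $|\gamma|\leq k'$ has value greater than $kv(y)+\bar v(\cA_2)$, which is at least $\bar v(f)$ by (R2). A term with $|\gamma|>k'$ has value at least
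$$
|\gamma|v(y)-(2m+|\gamma|)v(G)>k'v(y)/2-2m\,v(G),
$$
and the right side is at least $\bar v(f)$ by (R3). Hence $v(f^*)=\bar v(f)$, proving \eqref{eq:key}.

Put $m_1=r(m+3kl)$ and
$$
\cC=(\cA_1\cdot\cE^{3k})^r\subseteq W_{m_1,-rk}.
$$
Since $\cE^{m/l}\subseteq\cA_1$, \eqref{eq:E} gives a constant $c_3>a$ such that $v(\cC)\leq c_3v(y)$ whenever $v(y)\geq2v(G)$.

Lift $\sigma$ and $\Theta$ to $\cO(U)$, and truncate the series $\rho\sigma$ and $\rho\Theta$ at a high order. By \eqref{eq:terms}, we get $\tilde\sigma,\tilde\Theta\in\cO(U)$, restricting to $\sigma,\Theta$ on $Z$, such that
$$
v(\tilde\sigma-\rho\sigma)\geq c_3v(y)\quad\text{and}\quad v(\tilde\Theta-\rho\Theta)\geq c_3v(y)\quad\text{for all near }v.
$$
The tube is the set of $v$ at which the function
$$
T(v)=\min\{v(y)-2v(G),\ v(y)-v(\tilde\Theta)/a-\lambda v(G)\}
$$
is nonnegative. We claim that
\begin{align}
v(\tilde\sigma)&\geq-m_1\psi(v)+rk\,v(G)&&\text{if }T(v)\geq0,\label{eq:inside}\\
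v(\tilde\sigma)&\geq v(\cC)&&\text{if }T(v)=0.\label{eq:boundary}
\end{align}
Note that $v(\cC)$ is at least the right side of \eqref{eq:inside}.

Let $T(v)\geq0$. If $v(y)=0$, then $v(G)=0$ and $v(\tilde\sigma)\geq0\geq v(\cC)$, so both claims hold. Otherwise $v$ is near, and $v(\tilde\Theta)\leq av(y)<c_3v(y)$. Hence $v(\tilde\Theta)=\bar v(\Theta)$, and (R1) gives $T(v)=v(y)-R(\bar v)$. Since $v(\tilde\sigma)\geq\min\{\bar v(\sigma),v(\cC)\}$, it suffices to bound $\bar v(\sigma)$. By (R4) and \eqref{eq:key},
$$
\bar v(\sigma)/r\geq v(\cA_1)+c_2kR(\bar v).
$$
By (R1), \eqref{eq:W} and $2c_2\geq3l+3$, the right side is at least
$$
-m\psi(v)+(2c_2-2)k\,v(G)\geq-(m+3kl)\psi(v)+k\,v(G).
$$
This proves \eqref{eq:inside}. If $T(v)=0$, then $c_2kR(\bar v)\geq6c_1k\,v(y)\geq3k\,v(\cE)$ by \eqref{eq:E}. This proves \eqref{eq:boundary}.

\medskip
\noindent\emph{Step 4: Gluing.}
Blowing up finitely many fractional ideals, we find a model $Y$ of $X$ with two properties. The space $\cC$ generates an invertible sheaf $\cO_Y(M)$, so that $M$ is nef and $v(M)=-v(\cC)$. The functions $\max\{T,0\}$ and $\max\{-T,0\}$ are given by effective $\Q$-Cartier divisors $T_+$ and $T_-$, which necessarily have disjoint supports.

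The open sets $Y_1=Y\setminus\Supp T_-$ and $Y_2=Y\setminus\Supp T_+$ cover $Y$. A valuation is centered on $Y_1$ exactly when $T(v)\geq0$, and on $Y_1\cap Y_2$ exactly when $T(v)=0$. By \eqref{eq:boundary} and normality, $\tilde\sigma\in H^0(Y_1\cap Y_2,M)$.

Take $H_Y$ as in (F2). Since $G$ is big on $Y$, we may change $H_Y$ within its linear equivalence class so that $H_Y\leq b_1G$ for some $b_1$. Fix a nonzero $h\in H^0(Y,H_Y)\subseteq W_{0,b_1}$, and put $b_2=\ord_Zh$. As $H^1(Y,iM+H_Y)=0$, the Mayer--Vietoris sequence gives, for each $i\geq1$,
$$
h\tilde\sigma^i=F_1+F_2,\qquad F_1\in H^0(Y_1,iM+H_Y),\quad F_2\in H^0(Y_2,iM+H_Y).
$$
For $v$ centered on $Y_2$, we have $v(F_2)\geq i\,v(\cC)-b_1v(G)$. For $v$ centered on $Y_1$, the same bound holds for $F_1$, and \eqref{eq:inside} bounds $v(h\tilde\sigma^i)$. Therefore
$$
F_2\in W_{im_1,\,b_1-irk}.
$$

The valuation $\ord_Z$ has $T(\ord_Z)=1$, so it is centered on $Y_1$. Hence $\ord_ZF_1\geq i\ord_Z(\cC)\geq i$. For $i>b_2$ it follows that $\ord_ZF_2=b_2$, so some $\pd{\alpha}F_2$ with $|\alpha|=b_2$ does not vanish on $U\cap Z$. This derivative lies in $W_{im_1,\,b_1+b_2-irk}$, which is contained in $W_{im_1,-1}$ for large $i$. This contradicts \eqref{eq:vanish}.
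\end{proof}

\begin{proof}[Proof of Theorem \ref{main3} (1)]
If $\txi(\V;x)=0$, then $\eps(\V;x)=0$ by \eqref{eq:easy}, and so $x\in\bp(\V)$. Otherwise Proposition \ref{prop:bp} provides $e$, $A$ and $l$ as in \eqref{eq:bp}. Since $A$ is base point free, $v(e)\geq l$ for all $v\in\Sigma$.

Let $L_u$ be the line bundle of which $u$ is a section. Choose $j$ such that $jA-H-L_u$ has a section $h$ with $h(x)\neq0$. Then $e'=e^juh\in H^0(X,jlL-H)$ does not vanish at $x$, and $v(e')\geq jl+b$ for $v\in\Sigma$. By \eqref{eq:tame},
\begin{equation}\label{eq:absorb}
e'^m\cdot V^{[q]}_m\subseteq V_{(q+jl)m}\quad\text{for all }q,m.
\end{equation}
Hence $\eps(\V^{[q]};x)\leq(q+jl)\eps(\V;x)$. Theorem \ref{main2} gives $\txi(\V;x)\leq\eps(\V;x)$.
\end{proof}

\subsection{The remaining cases}

\begin{proof}[Proof of Theorem \ref{main3} (2), (3)]
In both cases $x\notin\bp(\V)$. For (2), this follows by restricting a high power of \eqref{eq:bp} to $X$. By Theorem \ref{main1} and Corollary \ref{cor:curves}, it suffices to prove $(\V\cdot C)\leq\vol_C(\V)$ for integral curves $C$ through $x$.

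In case (2), arcs on $X$ are arcs on the ambient variety, so $(\V\cdot C)\leq(\V'\cdot C)$. Applying \eqref{eq:degree} and \eqref{eq:absorb} to $\V'$ gives $(\V'\cdot C)\leq\vol_C(\V')=\vol_C(\V)$.

In case (3), let $s_i\in V_{m_i}$ be finitely many generators. Then $v_{p,N}(\V)=\min_iv_{p,N}(s_i)/m_i$. This tends to $\min_i\ord_p(s_i)/m_i=\ord_p(\V)$, so the two degrees agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3} (4)]
We use the degeneration to monomials of \cite{I1}. Let $x$ be any point, and let $0<t<\txi(\V;x)$. By \eqref{eq:int}, for large $m$ there are $\alpha\in\Z^n_{\geq0}$ and sections $f_\beta\in V_m$ with leading monomials $z^{\alpha+\beta}$, for all $|\beta|\leq tm$. Consider $\det(z^\gamma\pd{\gamma}f_\beta)$, where $|\beta|,|\gamma|\leq tm$. Its coefficient at $\prod_\beta z^{\alpha+\beta}$ is $\det\binom{\alpha+\beta}{\gamma}$. This is nonzero, because the $z^{\alpha+\beta}$ form a basis of the $\lfloor tm\rfloor$-jets at $(1,\ldots,1)$. So $V_m$ separates $\lfloor tm\rfloor$-jets on a dense open set, and therefore
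$$
\txi(\V;x)\leq\sup_{x'\in X}\eps(\V;x').
$$
By \eqref{eq:easy}, the function $\eps(\V;-)$ is lower semicontinuous. So it equals its supremum outside a countable union of proper closed subsets.
\end{proof}

\begin{example}\label{ex:dense}
``Very general'' cannot be replaced by ``general'' in Theorem \ref{main3} (4). Let $n\geq2$, let $a_1,a_2,\ldots\in\Bbbk$ be distinct, and let $0<t_1<t_2<\cdots$ tend to $1$. Define a series of $\cO_{\P^n}(1)$ by
$$
V_m=\{f\in\Bbbk[z_1,\ldots,z_n]\mid\deg f<m,\ \deg(f|_{z_1=a_i})\leq t_im\text{ for all }i\}\qquad(m\geq1).
$$
It contains all polynomials of degree at most $t_1m$, so it is birational and $\bp(\V)$ lies at infinity. It also contains all multiples of $\prod_{i\leq j}(z_1-a_i)$ of degree at most $t_jm$, so its volume is $1$. Hence its Okounkov bodies are those of $\cO_{\P^n}(1)$, and $\txi=\xi=1$ at every point.

A line in the affine hyperplane $\{z_1=a_i\}$ has $\vol_C(\V)\leq t_i$. So $0<\eps(\V;x)\leq t_i<1$ at every point of this hyperplane. Also $\eps(\V;x)=0$ at infinity. Thus \eqref{eq:PS} fails on a dense set. If $\Bbbk$ is countable and the $a_i$ exhaust it, then \eqref{eq:PS} fails at every point of $\P^n$.
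\end{example}

\begin{example}
The bound on log discrepancies is needed in Theorem \ref{main3} (1). Let $x,p_1,p_2,\ldots$ be distinct points on a line $C\subseteq\P^2$. Take $L=\cO_{\P^2}(1)$ and $\Sigma=\{4^i\ord_{p_i}\mid i\geq1\}$. Every section of positive degree vanishes on $C$, so $\eps(\V;x)=0$.

Let $C_i\neq C$ be a line through $p_i$. For each $j$, the system $|V_m|$ contains
$$
\lceil4^{-j}m\rceil C+\sum_{i<j}\lceil4^{-i}m\rceil C_i+|\cO_{\P^2}(m')|\quad\text{with }m'\geq\tfrac23m-j.
$$
So $\V$ is birational, and letting $m\to\infty$ and then $j\to\infty$ gives $\txi(\V;x)\geq2/3$. On the other hand, $(\V\cdot C)\leq1-\sum_i4^{-i}=2/3$. By Theorem \ref{main1} (2), $\txi(\V;x)=2/3$, and the infimum is attained by the base curve $C$.
\end{example}

\begin{example}
The series of $\cO_{\P^1}(3)$ generated by $1,z^2,z^3$ is birational and finitely generated. At $z=0$ it has $\eps=0$ and $\txi=3$. So the condition $x\notin\bp(\V)$ cannot be omitted from Theorem \ref{main3} (3). The assertion about finitely generated series in \cite[Remark 3.11]{PS} also needs such a condition.
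\end{example}

\end{document}
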